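\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
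\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\title[Irregular Calabi-Yau categories of dimension two]{The Hochschild structure of an irregular Calabi-Yau category of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cA$ be a connected Calabi-Yau category of dimension two which is admissible in the derived category of a smooth complex projective variety. We prove that if $\cA$ has any Hochschild homology in odd degree, then it has the Hochschild cohomology ring and the Hochschild homology module of an abelian surface. No t-structure, stability condition or moduli space is assumed to exist. This settles the irregular half of the problem of classifying the Hochschild structures of such categories.
\end{abstract}

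\maketitle

\section*{Introduction}

The Hochschild structure of a category consists of its Hochschild cohomology ring, its Hochschild homology module and the Mukai pairing. C\u{a}ld\u{a}raru [3], [4] proposed it as the categorical counterpart of the Hodge cohomology of a variety. Building on work of Markarian [2], Ramadoss [1] computed the Mukai pairing of a variety in terms of Hodge cohomology and deduced the Riemann-Roch theorem. For varieties, Hodge theory and Riemann-Roch are the first tools of classification. This paper shows that the Hochschild structure can be used in the same way for categories which need not come from a variety.

The classical model is the fact that a complex projective surface with trivial canonical bundle is a K3 surface or an abelian surface, according as its irregularity is zero or not. Categories with Serre functor $[2]$ also occur as semiorthogonal components of varieties of higher dimension, such as cubic fourfolds (Kuznetsov [5]). In the examples discussed by Macr\`i and Stellari [6] and by Perry [7], the Hochschild homology is that of a K3 or an abelian surface. It is natural to ask whether this is forced. Theorem 1 says that it is forced when $\HH^1\neq0$: in that case $\HH^1$ has dimension four and $\HH^*$ is its exterior algebra. We do not settle the other half of the question, which is whether $\HH^1=0$ implies $\dim\HH^2=22$.

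The closest earlier result known to us is in symplectic topology. Bauer [8] and Li [9] used gauge theory to bound the Betti numbers of symplectic four-manifolds with $c_1=0$. There the values $b_1=2$ and $b_1=3$ do occur. Theorem 1 is therefore sharper than its symplectic analog, and its proof has to use that the category is algebraic.

The proof has three parts. First, the identity component of the group of autoequivalences is an abelian variety, and its first homology acts on Hochschild homology through a nondegenerate Clifford algebra. This extends the spinor description of the cohomology of an abelian variety used by Golyshev, Lunts and Orlov [10]. Second, the Mukai lattice is even. These two facts leave one unwanted case, in which the category is fibered over an elliptic curve. The fiber is a Calabi-Yau category of dimension one, and we show that it would have $\HH_0=0$. The third part, Theorem 2, rules this out. Abelian Calabi-Yau categories of dimension one were classified by van Roosmalen [11], but we have no abelian category at our disposal. Instead we deform an object along a self-extension of top degree, and use a residue to split a smaller object off the result.

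\subsection*{The layout of this paper}
Section 1 fixes notation, states Theorem 1 and records what we need about the Mukai pairing. Section 2 proves that nilpotent endomorphisms of nonpositive degree have zero trace, and applies this to finite group actions. Section 3 constructs the Clifford action and closes with a dictionary relating the proof to symplectic topology. Section 4 shows that the Mukai lattice is even. Section 5 proves Theorem 2. Section 6 puts these results together to prove Theorem 1.

\section{The main theorem, the Mukai pairing and the Mukai lattice}

\subsection*{Notation and conventions}
A \emph{category} is a small, idempotent complete, pretriangulated dg category, over $\C$ unless stated otherwise. All functors are derived. For a dg algebra $S$ we put $\cC_S=\cC\otimes\Perf S$. An element $f\in\Ext^j(E,E)$ has a class $[f]\in\HH_{-j}(\cC)$. An element $x\in\HH^*(\cC)$ has a value $x_E\in\Ext^*(E,E)$, and the cap product satisfies
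\begin{equation}\label{cap}
x\cdot[f]=[x_E\circ f].
\end{equation}
A derivation $\partial$ of a smooth commutative algebra $S$, possibly graded, gives a class in $\HH^1(\cC_S)$. Its value on $E$ is the \emph{Kodaira-Spencer class} $\kappa_E$ of $E$ along $\partial$. It acts on $\HH_*(\cC_S)=\HH_*(\cC)\otimes\Omega_S^*$ by contraction.

Let $\cC$ be smooth and proper, with a generator $G$. We use the following standard facts; see [5], [14], [15]. An object $M$ of $\Ind\cC_S$ lies in $\cC_S$ exactly when $\RHom(G,M)$ is perfect over $S$. The category of endofunctors of $\cC$ is $\cC^{\op}\otimes\cC$. Its Hochschild homology is $\End\HH_*(\cC)$, and the class of $x\in\Ext^*(\id,\id)$ is the operator of cap product with $x$.

We call $\cC$ \emph{$d$-Calabi-Yau} if it is smooth and proper with Serre functor isomorphic to $[d]$. Then $\cC^{\op}\otimes\cC$ is $2d$-Calabi-Yau. Hence $\HH^*(\cC)$ is a Frobenius algebra with trace in degree $2d$. For an autoequivalence $\gamma$ there are isomorphisms
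\begin{equation}\label{cy}
\Ext^j(\id,\gamma)\simeq\HH_{d-j}(\cC,\gamma),\qquad
\Ext^j(\id,\gamma)^*\simeq\Ext^{2d-j}(\id,\gamma^{-1}).
\end{equation}
The first is cap product with a class $\Omega\in\HH_d(\cC)$. In particular $\HH_*(\cC)$ is a free $\HH^*(\cC)$-module generated by $\Omega$.

For a linear functional $\tau$ on $\HH_{-d}(\cC)$ we write $\tau(f)$ for $\tau([f])$. We use the same symbol for its $S$-linear extension to endomorphisms in $\cC_S$. We call $\tau$ a \emph{Serre trace} if $(f,g)\mapsto\tau(fg)$ is a perfect pairing $\Ext^j(E,F)\times\Ext^{d-j}(F,E)\to\C$ for all $E,F,j$. A Serre trace is the same as an isomorphism between $[d]$ and the Serre functor. Finally, $\cC$ is \emph{connected} if $\HH^0(\cC)=\C$.

\subsection{The main theorem}
From now on $X$ is a smooth complex projective variety and $\cA\subset\Db(X)$ is an admissible subcategory.

\begin{thm}
Suppose that $\cA$ is connected and $2$-Calabi-Yau, and that $\HH^1(\cA)\neq0$. Then $\dim\HH^1(\cA)=4$, and the cup product gives an isomorphism of graded algebras
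$$\textstyle\bigwedge^*\HH^1(\cA)\longrightarrow\HH^*(\cA).$$
Thus the ring $\HH^*(\cA)$ and the module $\HH_*(\cA)$ are isomorphic to those of an abelian surface.
\end{thm}

\subsection{The Mukai pairing}
Let $P\in\Db(X\times X)$ be the kernel of the left adjoint projection onto $\cA$. Let $H\subset \mathrm H^*(X,\Q)$ be the image of its cohomological transform. We have $H_\C=\bigoplus H_k$, where $H_k$ is the part of $H_\C$ lying in $\bigoplus_{p-q=k}\mathrm H^{p,q}(X)$. Complex conjugation exchanges $H_k$ and $H_{-k}$. The HKR map twisted by $\sqrt{\td(T_X)}$ commutes with integral transforms [16, Theorem 1.2]. We use it to identify $\HH_k(\cA)$ with $H_k$.

The \emph{Mukai lattice} $\Lambda$ of $\cA$ is the image of $P$ on the topological K-group $K^0(X)$, taken modulo torsion (compare [7]). It carries the Euler form $\chi$. The Mukai vector identifies $\Lambda_\Q$ with the even part $H^{\mathrm{even}}$ of $H$.

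By Proposition 5 of [1], the Mukai pairing of $v\in\mathrm H^{p,q}(X)$ and $w\in \mathrm H^*(X)$ is
$$\langle v,w\rangle=(-1)^q\int_X\frac{v\,w}{\sqrt{\ch(\omega_X)}}.$$
For $p+q$ even, $\chi(v,w)$ is given by the same integral with the sign $(-1)^{(p+q)/2}$. Therefore
\begin{equation}\label{sign}
\chi(v,w)=(-1)^{k/2}\langle v,w\rangle\qquad(v\in H_k,\ k\text{ even}),
\end{equation}
and both forms pair $H_k$ only with $H_{-k}$. The sign in \eqref{sign} is the discrepancy pointed out in Remark 3 of Section 1.2 of [1]. It is responsible for the following statement.

\begin{prop}\label{skew}
If $\cA$ is $2$-Calabi-Yau, then $\chi$ is symmetric on $\Lambda$. Every $x\in\HH^2(\cA)$ acts on $\Lambda_\C$ by an operator which is skew for $\chi$.
\end{prop}

\begin{proof}
By adjointness, $\langle\,,\rangle$ restricts to the Mukai pairing of $\cA$. Following [3], this is computed by viewing one class as a map from the inverse Serre functor to $\id$, viewing the other as a map from $\id$ to the Serre functor, and taking the trace of the composite. The Serre functor is $[2]$. So for even $y,z\in\HH^*(\cA)$, the number $\langle y\Omega,z\Omega\rangle$ is the Frobenius trace of $yz$. Since $\HH^{\mathrm{even}}(\cA)$ is commutative, $\langle\,,\rangle$ is symmetric on $\Lambda_\C$ and $x$ is self-adjoint for it. Now apply \eqref{sign}, noting that $x$ lowers $k$ by $2$.
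\end{proof}

\subsection{The two kinds of categories}
Lemmas 1, 2 and 3, which are quoted in the next proof, are proved in Sections 2, 3 and 4.

\begin{cor}
Let $\cA$ be connected and $2$-Calabi-Yau. Then exactly one of the following holds.
\begin{enumerate}
\item $\HH_*(\cA)$ is concentrated in degrees $-2,0,2$.
\item The spaces $\HH_{-2}(\cA),\dots,\HH_2(\cA)$ have dimensions $1,4,6,4,1$, the Mukai lattice is even unimodular of rank $8$, and the identity component of the group of autoequivalences is an abelian fourfold.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma 1 and \eqref{cy}, $\HH_k(\cA)=0$ for $|k|>2$, and $\HH_{\pm1}(\cA)$ have the same dimension as $\HH^1(\cA)$. If this dimension is zero we are in case (1). Otherwise apply Theorem 1 and Lemmas 2 and 3.
\end{proof}

\subsection*{Remark 1}
It is not enough that some power of the Serre functor be a shift, since a bielliptic surface has $\dim\HH^1=2$. The analogous statement for compact complex surfaces is also false, since a primary Kodaira surface has trivial canonical bundle and $h^1(\cO)+h^0(T)=3$.

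\subsection*{Remark 2}
In case (2), $\Lambda$ is the Mukai lattice of an abelian surface unless it is definite. We do not know whether it can be definite.

\section{Traces of nilpotent endomorphisms}

\subsection{Two vanishing statements}
Call a functional $\tau$ on $\HH_{-1}(\cC)$ \emph{holomorphic} if $\tau(\kappa_E)=0$ for every $E\in\cC_{\C(s)}$, where $\kappa_E$ is taken along $d/ds$.

\begin{prop}\label{hol}
Every functional $\tau$ on $\HH_{-1}(\cA)$ is holomorphic.
\end{prop}

\begin{proof}
Extend $E$ to an object of $\Db(X\times\mathbb P^1)$ and project it to $\cA\otimes\Perf\mathbb P^1$. Applying $\tau$ to the class of its identity gives an element of $\HH_1(\mathbb P^1)=0$. By \eqref{cap}, the restriction of this element to the generic point is $\pm\tau(\kappa_E)\,ds$.
\end{proof}

The next proposition holds for all smooth and proper categories. The link between traces of nilpotent elements and Hodge-to-de Rham degeneration appears in work of Efimov [13]. The nonnegativity of Calabi-Yau dimensions proved in [12] is a statement of the same kind. We include a proof of the form we need, and make no claim of priority for it.

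\begin{prop}\label{nil}
Let $\cC$ be smooth and proper, let $a\geq0$, and let $f\in\Ext^{-a}(E,E)$ be nilpotent. Then $[f]=0$ in $\HH_a(\cC)$.
\end{prop}

\begin{proof}
We use homological degrees in this proof. Suppose that $f^n=0$, with $n\ge2$. Let $R$ be the free dg ring on $x,y$, with $|x|=a$, $dx=0$ and $dy=x^n$. There is a map $R\to\RHom(E,E)$ taking $x$ to $f$. Give $x$ weight $1$ and $y$ weight $n$.

\emph{Step 1.} We claim that for each $j$, the weights of $\HC_j(R_\F/\F)$ are bounded independently of the field $\F$. By the spectral sequences from $\HH_*(\mathrm H_*R_\F)$ to $\HH_*(R_\F)$ and from $\HH$ to $\HC$, it suffices to prove this for $\mathrm H_j(R_\F)$. It is clear for $j=0$. For $j>0$, consider the bar spectral sequence
$$\mathrm{Tor}^{\mathrm H_*R_\F}(\F,\F)\Rightarrow\mathrm{Tor}^{R_\F}(\F,\F).$$
The abutment has weights at most $n$. So an indecomposable of $\mathrm H_*R_\F$ of degree $j$ and weight greater than $n$ is hit by a differential from some $\mathrm{Tor}_m$ with $3\le m\le j+2$, in internal degree $j+2-m<j$. The weights of these groups are bounded by induction. This bounds the weights of the indecomposables of degree $j$, and hence those of $\mathrm H_j(R_\F)$.

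By Goodwillie's homotopy formula [20], the periodicity operator $\HC_{j+2}\to\HC_j$ is killed by $w$ on the part of weight $w$. Hence for fixed $j$, and for $\F$ of sufficiently large characteristic, the map $\HP_j(R_\F)\to\HC_j(R_\F)$ is zero on the kernel of the augmentation.

\emph{Step 2.} By [19], $\cC$ has a smooth and proper model over a finitely generated subring of $\C$. We may assume that $E$ and the map from $R$ are defined over this subring and that the Hochschild homology of the model is free. By Kaledin's theorem [17], its Hodge-to-de Rham spectral sequence then degenerates, and does so on every fiber. Fix $j\geq a$ with $j\equiv a\pmod 2$ and $\HH_i(\cC)=0$ for $i>j$. If $[f]\ne0$, there is a closed point, with residue field $\F$ of characteristic $p$ as large as we like, at which $[f]$ remains nonzero.

For $\F$-linear categories $\cD$, the cyclotomic Frobenius gives a natural map
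$$\varphi:\THH_*(\cD)\to\pi_*\THH(\cD)^{tC_p}\simeq\HP_*(\cD/\F).$$
Let $\THH_*(\F)=\F[\mu]$, so that $\THH(\cD)/\mu=\HH(\cD/\F)$. If $\cD$ is smooth and proper, then $\THH_*(\cD)$ is a finitely generated $\F[\mu]$-module, and $\varphi$ identifies its target with $\THH_*(\cD)[\mu^{-1}]$ (Mathew [18, Section 3]). For the fiber $\cC_\F$, the spaces $\HH$ and $\HP$ have the same rank. So $\THH_*(\cC_\F)$ has no $\mu$-torsion and $\varphi$ is injective on it.

Let $\tilde f\in\THH_a(\cC_\F)$ be the class of $f$. It is the image of the class of $x$ in $\THH_a(R_\F)$. By Step 1, $\varphi(\tilde f)\in\HP_a(\cC_\F)=\HP_j(\cC_\F)$ maps to zero in $\HC_j(\cC_\F)$. This map is injective because $\HC^-_{j+2}(\cC_\F)=0$. So $\tilde f=0$, and therefore $[f]=0$ in $\HH_a(\cC_\F)$. This is a contradiction.
\end{proof}

\subsection{Finite group actions}
If a finite group $\Gamma$ acts on a smooth and proper category $\cC$, the equivariant category $\cC^\Gamma$ is smooth and proper. It is also the crossed product of $\cC$ by $\Gamma$, and (compare [22])
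\begin{equation}\label{orb}
\HH_*(\cC^\Gamma)=\Big(\bigoplus_{\gamma\in\Gamma}\HH_*(\cC,\gamma)\Big)^\Gamma .
\end{equation}
Each $\gamma$ acts trivially on its own summand $\HH_*(\cC,\gamma)$.

\begin{lem}
Let a finite group $\Gamma$ act on a $d$-Calabi-Yau category $\cC$, and let $\gamma\in\Gamma$. Then $\Ext^j(\id,\gamma)=0$ for $j<0$, and
$$\dim\Hom(\id,\gamma)\le\tr(\gamma\mid\HH^0(\cC)).$$
In particular $\HH^j(\cC)=0$ unless $0\le j\le 2d$.
\end{lem}

\begin{proof}
We may assume that $\Gamma$ is generated by $\gamma$, of order $m$. The image of $\id$ in $\cC^{\op}\otimes\cC^\Gamma$ has endomorphism algebra $\bigoplus_{i=0}^{m-1}\Ext^*(\id,\gamma^i)$. Let $\eta\in\Ext^j(\id,\gamma)$ be nonzero. Under \eqref{orb}, its class is the operator $\HH_*(\cC)\to\HH_*(\cC,\gamma)$ of cap product with $\eta$. This is nonzero by \eqref{cy}. If $j\le0$, Proposition \ref{nil} shows that $\eta$ is not nilpotent. The algebra is finite dimensional, so $j<0$ is impossible.

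Taking $\gamma=1$, we see that $\HH^0(\cC)$ is reduced. So $\cC$ is a finite product of connected categories, and $\tr(\gamma\mid\HH^0)$ is the number of factors preserved by $\gamma$. A map $\id\to\gamma$ vanishes on the other factors. On a preserved factor, a nonzero $\eta:\id\to\gamma$ has $\eta^m\in\C^\times$. So $\eta$ is an isomorphism, and this factor contributes at most one dimension to $\Hom(\id,\gamma)$.
\end{proof}

\begin{prop}\label{char}
Let a finite group $\Gamma$ act on a $1$-Calabi-Yau category $\cC$, preserving a Serre trace. If $\HH_0(\cC)^\Gamma=0$, then $\HH_0(\cC)=0$.
\end{prop}

\begin{proof}
Put $n(\gamma)=\tr(\gamma\mid\HH^0)$ and $h^j(\gamma)=\dim\Ext^j(\id,\gamma)$. Because the Serre trace is invariant, $\gamma$ has trace $n(\gamma)$ on both $\HH_1$ and $\HH_{-1}$. The Lefschetz formula of Lunts [21] says that the supertrace of $\gamma$ on $\HH_*(\cC)$ is the Euler characteristic of $\HH_*(\cC,\gamma)$. By \eqref{cy} and Lemma 1, it reads
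$$\tr(\gamma\mid\HH_0)-2n(\gamma)=h^1(\gamma)-h^0(\gamma)-h^0(\gamma^{-1}).$$
Lemma 1 now gives $\tr(\gamma\mid\HH_0)\ge0$ for every $\gamma$. These numbers add up to $|\Gamma|\dim\HH_0(\cC)^\Gamma=0$. So they all vanish, including the one for $\gamma=1$.
\end{proof}

\section{A Clifford action on Hochschild homology}

In this section $\cA$ is connected and $2$-Calabi-Yau. Put $V=\HH^1(\cA)$ and $r=\dim V$.

\subsection{The group of autoequivalences}
We have $\HH^0(\cA)=\C$ and $\HH^{<0}(\cA)=0$. By To\"en and Vaqui\'e [14], the stack of autoequivalences of $\cA$ is then a $\mathbb G_m$-gerbe over a group scheme locally of finite type, with Lie algebra $V$. Let $A$ be the identity component of this group scheme.

\begin{lem}
The group $A$ is an abelian variety. Put $W=\mathrm H_1(A,\Q)$, so that $W_\C=V\oplus\overline V$. There are a nondegenerate quadratic form $q$ on $W$ and a linear map $c:W\to\End(H)$ such that
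\begin{enumerate}
\item $c(w)^2=q(w)$ for all $w\in W$;
\item for $\beta\in V$, the operator $c(\beta)$ is cap product with $\beta$, up to a nonzero constant.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1.} If $A$ is not an abelian variety, it contains a copy of $\mathbb G_a$ or $\mathbb G_m$, by Chevalley's theorem. The gerbe is trivial on this curve. So there is a family of kernels over it whose Kodaira-Spencer class at the origin is a nonzero $\beta\in V$. Apply Proposition \ref{hol} to the admissible subcategory $\cA^{\op}\otimes\cA$ of $\Db(X\times X)$. It shows that the Hochschild class of the Kodaira-Spencer class vanishes at the generic point, and hence at the origin. So $\beta$ acts by zero on $\HH_*(\cA)$. This contradicts $\beta\Omega\ne0$.

\emph{Step 2.} The class of the gerbe on $A$ is torsion, so it is killed by pulling back along multiplication by some positive integer. This gives a family of kernels $K_x$, $x\in A$, with $K_0=P$. The families $K_x\circ K_y$ and $K_{x+y}$ define the same map from $A\times A$ to the group scheme. Hence
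\begin{equation}\label{cocycle}
K_x\circ K_y\simeq K_{x+y}\otimes\cL_{x,y}
\end{equation}
for a line bundle $\cL$ on $A\times A$, which is trivial along both axes.

The cohomological transform of the family is an even element $\Phi=1+\Phi_1+\Phi_2+\cdots$ of the graded tensor product $\mathrm H^*(A,\Q)\otimes\End(H)$. Here $\Phi_i$ has degree $i$ on $A$. Let $w_i$ be a basis of $W$ with dual basis $e^i$, and define $c$ by $\Phi_1=\sum e^i\otimes c(w_i)$. If $m$ is the addition map, \eqref{cocycle} gives
$$p_1^*\Phi\cdot p_2^*\Phi=m^*\Phi\cdot\exp c_1(\cL).$$
The class $c_1(\cL)\in\mathrm H^1(A)\otimes\mathrm H^1(A)$ is a bilinear form $b$ on $W$. Compare the coefficients of $p_1^*e^i\,p_2^*e^j$. The coefficient coming from $m^*\Phi_2$ is antisymmetric in $i,j$. Hence
$$c(w_i)c(w_j)+c(w_j)c(w_i)=-b(w_i,w_j)-b(w_j,w_i).$$
This is (1), with $q(w)=-b(w,w)$.

The operator $c(\beta)$ is obtained by contracting the class of the family with the vector field $\beta$ and restricting to $0\in A$. By \eqref{cap}, this is the class of the Kodaira-Spencer class at the origin. The latter is a nonzero multiple of $\beta\in\Ext^1(P,P)$. This proves (2).

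\emph{Step 3.} Elements of $V$ map $H_k$ to $H_{k-1}$, and elements of $\overline V$ map $H_k$ to $H_{k+1}$. So $V$ and $\overline V$ are isotropic. If $q$ is degenerate, there is therefore a nonzero $\beta\in V$ such that $c(\beta)$ anticommutes with $c(\overline V)$. We have $H_1=c(V)\Omega$, and so $H_{-1}=c(\overline V)\overline\Omega$. Also $c(\beta)\overline\Omega\in H_{-3}=0$. It follows that $\beta$ kills $H_{-1}=\HH^3(\cA)\Omega$. This is impossible, because the product $\HH^1\times\HH^3\to\HH^4$ is a perfect pairing.
\end{proof}

\subsection{The possible dimensions}

\begin{prop}\label{list}
If $r>0$, the dimensions of $H_2,H_1,H_0,H_{-1},H_{-2}$ are one of
$$(1,1,0,1,1),\qquad(1,2,2,2,1),\qquad(1,4,6,4,1).$$
In the second case, $\Lambda_\C$ is the sum of two copies of the half-spin module $\bigwedge^{\mathrm{even}}V$. In the third case, $\HH^*(\cA)=\bigwedge^*V$.
\end{prop}

\begin{proof}
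The Clifford algebra of $W_\C$ is $\End(\bigwedge^*V)$. So $H_\C=\bigwedge^*V\otimes M$, where $M$ is the joint kernel of $c(\overline V)$. This is a graded subspace. Let $\rho(z)=\sum_j\dim(M\cap H_{2-j})z^j$. Then
$$1+rz+(\dim H_0)z^2+rz^3+z^4=(1+z)^r\rho(z).$$
So $r\le4$, and $\rho$ is palindromic of degree $4-r$, with constant term $1$ and no linear term. This excludes $r=3$. For $r=1,2,4$ it gives $\rho=1+z^3$, $1+z^2$ and $1$ respectively. The last two assertions follow from the form of $\rho$.
\end{proof}

\subsection{Remark - a dictionary}
This subsection is motivation and is not used in any proof. One may think of $\cA$ as the Fukaya category of a symplectic four-manifold with $c_1=0$, and of $\HH^*(\cA)$ as the cohomology of that manifold. The group $A$ then corresponds to symplectic isotopies together with flat line bundles. The first case of Proposition \ref{list} corresponds to $S^1\times S^3$ and the second to $T^2\times S^2$.

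The second case will be treated by splitting off the torus. What remains plays the role of $S^2$. The proof of Theorem 2 imitates the following argument. An immersed curve can be simplified by surgery at its double points until it is embedded. On the sphere an embedded circle bounds, and the circles with their local systems move in a rational family along which the area varies. Proposition \ref{hol} forbids such a family.

\section{The Mukai lattice is even}

Let $Z$ be a locally compact space with an involution $\sigma$. A complex vector bundle on $Z$ is \emph{Real} (respectively \emph{Quaternionic}) if it is given an antilinear lift of $\sigma$ with square $1$ (respectively $-1$). Quaternionic K-theory is $KR^{-4}$ (Dupont [24]). So it is a module over Real K-theory, and it satisfies the Thom isomorphism of Atiyah [25]. It follows that a compactly supported Quaternionic class on $\C^m$, with complex conjugation as the involution, has \emph{even} image in $K^0_c(\C^m)=\Z$.

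\begin{lem}
If $\cA$ is $2$-Calabi-Yau, then $(\Lambda,\chi)$ is even and unimodular.
\end{lem}

\begin{proof}
\emph{Step 1.} View $P$ as a family of objects $P_x$ of $\cA$ parametrized by $x\in X$. Let $Q$ be the perfect complex on $X\times X$ with fibers $\RHom(P_x,P_y)$. Choose an embedding $X\subset\R^{2N}$, with $N$ large, and a tubular neighborhood $U$. The normal bundle has a complex structure inverse to that of $T_X$. For $a\in K^0(X)$, let $d_a\in K^0_c(U)$ be the product of $a$ with the Thom class. Write $\int$ for extension by zero to Euclidean space followed by Bott periodicity. Then $Pa=\int_U[P]\,d_a$. Complex conjugation multiplies the Bott class of $\R^{2N}$ by $(-1)^N$. So the Riemann-Roch theorem in topological K-theory gives
\begin{equation}\label{euler}
\chi(Pa,Pa')=(-1)^N\int_{U\times U}[Q]\cdot(\overline{d_a}\boxtimes d_{a'}).
\end{equation}

If $P'$ is the projection onto the left orthogonal of $\cA$, the same formula gives $\chi(P'a,Pa')=0$. The Euler form on $K^0(X)$ modulo torsion is unimodular by Poincar\'e duality. It is block triangular for the decomposition $1=P+P'$. So it is unimodular on $\Lambda$.

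\emph{Step 2.} Let $\sigma$ be the exchange of factors on $X\times X$. We claim that $[Q]$ comes from a Quaternionic class. Composition, followed by a Serre trace of $\cA$, gives a perfect pairing $Q\otimes\sigma^*Q\to\cO[-2]$. It is symmetric with respect to $\sigma$, because the Hochschild trace is cyclic. So $Q[1]$ carries a perfect skew-symmetric form with values in $\cO$, for the duality $M\mapsto\sigma^*M^\vee$.

Pass to bounded complexes of topological vector bundles. Since $2$ is invertible, the Witt group of such complexes is the Witt group of vector bundles (Balmer [23, Theorem 4.3]). Hence
$$[Q[1]]=[M]+e+\sigma^*\overline e,$$
where $e\in K^0(X\times X)$ and $M$ is a vector bundle with a perfect skew-symmetric pairing $M\otimes\sigma^*M\to\C$. Choose a Hermitian metric on $M$. The unitary part of the polar decomposition of the pairing is an antilinear lift of $\sigma$ with square $-1$. For any bundle $F$, the bundle $F\oplus\sigma^*\overline F$ has such a lift too. This proves the claim.

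\emph{Step 3.} The class $\overline{d_a}\boxtimes d_a$ is Real, the antilinear lift being the graded exchange of the two factors. So for $a'=a$ the integrand in \eqref{euler} is Quaternionic. The space $\R^{2N}\times\R^{2N}$ with the exchange of factors is $\C^{2N}$ with complex conjugation. Therefore $\chi(Pa,Pa)$ is even.
\end{proof}

\section{Calabi-Yau categories of dimension one}

\subsection{Stating the main result of this section}
The category to which we apply the next theorem is not known in advance to be admissible in a variety. We therefore assume only the conclusion of Proposition \ref{hol}, for one trace.

\begin{thm}
Let $\cC$ be a nonzero $1$-Calabi-Yau category with a holomorphic Serre trace $\tau$. Then $\HH_0(\cC)\ne0$.
\end{thm}

We fix $\cC$, $\tau$ and a generator $G$ for the rest of this section. For $E\in\cC$ put $\ell(E)=\dim\Ext^*(E,E)$.

\subsection{A residue}
Let $O$ be one of the following two rings:
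\begin{enumerate}
\item[(a)] the graded ring $\C[u]$, with $u$ of negative even cohomological degree;
\item[(b)] the local ring of a smooth complex curve at a closed point, with uniformizer $u$.
\end{enumerate}
Put $L=O[u^{-1}]$.

\begin{prop}\label{res}
Let $Y\in\cC_L$, and let $\kappa\in\Ext^1(Y,Y)$ be its Kodaira-Spencer class along $u\,d/du$. Let $\psi\in\Ext^0(Y,Y)$ satisfy a nonzero polynomial with coefficients in $\C$. If $\tau(\kappa\psi)\in O$, then $\tau(\kappa\psi)\in uO$.
\end{prop}

\begin{proof}
For any category $\cD$, the Dennis trace, the K\"unneth isomorphism and $\tau$ give maps
$$\alpha:K_n(\cC\otimes\cD)\to\HH_{n+1}(\cD).$$
They come from a map of localizing invariants of $\cD$. So they are natural in $\cD$ and commute with boundary maps. By \eqref{cap}, the assumption that $\tau$ is holomorphic says that $\alpha$ vanishes on $K_0(\cC_{\C(s)})$.

The kernel of $\Perf O\to\Perf L$ has a forgetful functor to $\Perf\C$. The boundary map followed by this functor gives maps $\Res:\HH_n(L)\to\HH_{n-1}(\C)$, and likewise in K-theory. The map $\Res$ kills the image of $\HH_1(O)$. It is nonzero on $du/u$. In case (b) this holds because $du/u$ is the Dennis trace of $u$. In case (a), the class of $O/u$ vanishes in $\HH_0(O)$, so it is the boundary of an element of $\HH_1(L)=\C\,du/u$.

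The endomorphism $1-s\psi$ is invertible over $L\otimes\C(s)$. Its inverse is a polynomial in $\psi$ whose coefficients are rational functions of $s$, regular at $s=0$. It thus defines a class $z\in K_1(\cC_{L\otimes\C(s)})$. The cap product of the Dennis trace of $z$ with $d/ds$ is the class of $-\psi(1-s\psi)^{-1}$. Applying \eqref{cap} to $u\,d/du$, we find that the component of $\alpha(z)$ in $\HH_1(L)\otimes\Omega^1_{\C(s)}$ is
$$\pm\,\tau\big(\kappa\psi(1-s\psi)^{-1}\big)\,\frac{du}{u}\otimes ds.$$
The other component lies in $\HH_2(L)\otimes\C(s)$ and is killed by $\Res$. Now $\Res\alpha(z)=\pm\alpha(\Res z)=0$, since $\Res z\in K_0(\cC_{\C(s)})$. Setting $s=0$ gives $\Res(\tau(\kappa\psi)\,du/u)=0$. The proposition follows.
\end{proof}

\subsection{Removing the negative extensions}

\begin{lem}
Let $E$ be a nonzero object of $\cC$ with $\ell(E)$ minimal. Then $\Ext^j(E,E)$ is one dimensional for $j=0,1$ and is zero otherwise.
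\end{lem}

\begin{proof}
Let $-a$ be the lowest degree in which $\Ext^*(E,E)$ is nonzero. By Serre duality the highest is $a+1$. In Steps 1 to 3 we suppose that $a\geq1$ and find a nonzero object with smaller $\ell$.

\emph{Step 1: A graded deformation of $E$.} Choose $0\ne g\in\Ext^{a+1}(E,E)$. Let $\C[t]$ be the free associative algebra on a generator of degree $-a$. The algebra $\RHom_{\C[t]}(\C,\C)$ is $\C[\epsilon]/\epsilon^2$, with $\epsilon$ of degree $a+1$. The obstructions to extending $\epsilon\mapsto g$ to an $A_\infty$-map into $\RHom(E,E)$ lie in $\Ext^{ma+2}(E,E)$ for $m\ge2$. These groups vanish. So there is an exact functor $F$ from the thick subcategory generated by the $\C[t]$-module $\C$ to $\cC$, with $F(\C)=E$ and $F(\epsilon)=g$.

Let $M\in\Ind\cC$ be the homotopy limit of the objects $F(\C[t]/t^n)$. It is a module over $\C[t]$, acting by right multiplication. Put $u=t^2$, $O=\C[u]$ and $L=\C[u^{\pm1}]$. The cone $M/u$ is $E_2=F(\C[t]/t^2)$, which fits in a triangle
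\begin{equation}\label{tri}
E[a]\to E_2\to E\xrightarrow{\,g\,}E[a+1].
\end{equation}
The graded $O$-module $\Ext^*(G,M)$ is bounded above, and its quotient by $u$ embeds in $\Ext^*(G,E_2)$. So it is finitely generated, and $M\in\cC_O$. Put $Y=M[u^{-1}]\in\cC_L$.

\emph{Step 2: The size of $Y$.} The complex $\RHom_{\cC_O}(M,M)$ is perfect over $O$, and its fiber at $u=0$ is $\RHom(E_2,E_2)$. Since $g\neq0$, \eqref{tri} gives $\ell(E_2)<4\ell(E)$. Hence
\begin{equation}\label{rank}
\operatorname{rank}_L\Ext^*_{\cC_L}(Y,Y)<4\ell(E).
\end{equation}
We claim that $Y\ne0$. The complex $\RHom_{\cC_O}(M,M)$ is a sum of shifts of $O$ and of modules $O/u^n$. We have $E_2\ne0$, because $g$ is nilpotent and so is not an isomorphism. The identity of $M$ is therefore not divisible by $u$, and some summand is generated in degree $0$. A summand $O/u^n$ generated in degree $0$ would contribute to the fiber in degree $-2an-1$. But $\Ext^j(E_2,E_2)=0$ for $j<-2a$, by \eqref{tri}. So this summand is free, which proves the claim.

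\emph{Step 3: Splitting $Y$.} Let $\kappa$ be the Kodaira-Spencer class of $Y$ along $u\,d/du$. The algebra $\Ext^0_{\cC_L}(Y,Y)$ is finite dimensional over $\C$. For each $\psi$ in it, $\tau(\kappa\psi)$ is an element of $L$ of degree $0$, that is, a constant. By Proposition \ref{res} it vanishes. Serre duality for $\cC_L$ over $L$ now gives $\kappa=0$.

The bimodule resolution $L\otimes L\to L\otimes L\to L$ gives an exact sequence
$$\Hom_{\Ind\cC}(Y,Y)\longrightarrow\Hom_{\Ind\cC}(Y,Y)\longrightarrow\Ext^1_{\cC_L}(Y,Y).$$
The first map is $\delta\mapsto u\delta u^{-1}-\delta$, and the second takes the identity to $\pm\kappa$. So there is a $\delta$ with $u\delta u^{-1}-\delta=1$. Then $\nabla=\delta+t\delta t^{-1}$ satisfies
$$t\nabla t^{-1}=\nabla+1.$$

The graded vector space $\Ext^*(G,Y)$ is finite dimensional in each degree. The operator $t$ is invertible on it. It lowers degrees by $a$ and lowers the eigenvalues of $\nabla$ by $1$. So each generalized eigenspace of $\nabla$ is finite dimensional, and the eigenvalues lie in finitely many cosets of $\Z$.

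For $\lambda\in\C$, let $Y_\lambda$ be the fiber of the map from $Y$ to the mapping telescope of $\nabla-\lambda$. Then $\Ext^*(G,Y_\lambda)$ is the generalized $\lambda$-eigenspace, so $Y_\lambda\in\cC$. Let $E'$ be the sum of the $Y_\lambda$ with $0\le\operatorname{Re}\lambda<1$. Only finitely many of these are nonzero, so $E'\in\cC$. The map $E'\to Y$ and its composite with $t$ induce a map
$$(E'\oplus E'[a])\otimes L\longrightarrow Y$$
in $\cC_L$. It is an isomorphism on $\Ext^*(G,-)$, and hence an isomorphism. By Step 2, $E'\ne0$, and \eqref{rank} gives $4\ell(E')<4\ell(E)$. This contradiction shows that $a=0$.

\emph{Step 4: The endomorphisms of $E$.} By minimality $E$ is indecomposable, so $\End(E)$ is local. Let $f\in\End(E)$ be nilpotent and let $\xi\in\Ext^1(E,E)$. We show that $\tau(\xi f)=0$. By Serre duality this gives $f=0$, and completes the proof.

We now know that $\Ext^j(E,E)=0$ for $j\ne0,1$. So the moduli stack of objects of $\cC$ [14] is a smooth Artin stack near $E$. There is therefore a family $\mathcal E$ over a smooth pointed curve with special fiber $E$ and Kodaira-Spencer class $\xi$ at the marked point. Near that point, $\RHom(\mathcal E,\mathcal E)$ is a complex of vector bundles in degrees $0$ and $1$, of total rank $\ell(E)$. The identity is a nowhere vanishing section, so the nearby fibers of $\mathcal E$ are nonzero. By minimality of $\ell(E)$, the differential is zero and the nearby fibers are indecomposable.

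Thus $\End(\mathcal E)$ is a bundle of local algebras. Lift $f$ to a section, and subtract a scalar function so that left multiplication by the lift has trace zero. The result is a nilpotent lift $\tilde f$ of $f$. Apply Proposition \ref{res}, in case (b), to the generic fiber of $\mathcal E$ and to $\psi=\tilde f/u$. The function $\tau(\kappa\psi)$ is regular, with value $\tau(\xi f)$ at the marked point. So $\tau(\xi f)=0$.
\end{proof}

\subsection{Proof of Theorem 2}

\begin{proof}
Suppose that $\HH_0(\cC)=0$. By \eqref{cy}, $\HH^1(\cC)=0$. Let $E$ be as in Lemma 4 and let $\xi$ span $\Ext^1(E,E)$, so that $\tau(\xi)\neq0$. Consider the endofunctor $N=\RHom(E,-)\otimes E$ and the triangle defining the twist by $E$:
$$N\xrightarrow{\ \ev\ }\id\xrightarrow{\ j_0\ }T\longrightarrow N[1].$$
The algebra $\Ext^*(N,N)$ is the exterior algebra on classes $\xi'$ and $\xi''$, induced by $\xi$ on the first and on the second copy of $E$.

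Let $\Tr$ be a Serre trace of the $2$-Calabi-Yau category $\cC^{\op}\otimes\cC$. The class $\ev\circ\xi'\in\Ext^1(N,\id)=\Ext^1(E,E)$ is nonzero. So there is a $\theta\in\Ext^1(\id,N)$ with $\Tr(\ev\circ\xi'\circ\theta)\ne0$. By cyclicity, $\xi'\circ\theta\circ\ev\ne0$. Hence the coefficient of $\xi''$ in $\theta\circ\ev\in\Ext^1(N,N)$ is nonzero.

Since $\ev\circ\theta\in\HH^1(\cC)=0$, the map $\theta$ lifts to a map $j_1:\id\to T$. Put
$$N_s=\Cone(j_0+sj_1)[-1].$$
This is a family over $\C[s]$ with fiber $N$ at $s=0$. Its Kodaira-Spencer class there is $\pm\theta\circ\ev$.

The rule $(E',E'')\mapsto\RHom(E',-)\otimes E''$ defines a morphism of moduli stacks. At $(E,E)$ its source is smooth and it is surjective on tangent spaces, so it is smooth there. Hence over $\C[[s]]$ we have
$$N_s\simeq\RHom(E',-)\otimes E''$$
for deformations $E'$ and $E''$ of $E$. The Kodaira-Spencer class of $E''$ at $s=0$ is a nonzero multiple of $\xi$. So $\tau(\kappa_{E''})\ne0$ in $\C[[s]]$. Over $\C((s))$, the objects $E'$ and $E''$ are nonzero and have only scalar endomorphisms of degree $0$.

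It follows that $N_s(G)\in\cC_{\C(s)}$ is nonzero, and becomes a sum of shifts of $E''$ over $\C((s))$. Let $F$ be an indecomposable summand of it in $\cC_{\C(s)}$. Over an algebraic closure of $\C(s)$, the indecomposable summands of $F$ are Galois conjugate. So they all have the same graded dimension of $\Ext^*(G,-)$. Different shifts of $E''$ have different graded dimensions. Therefore $F\simeq E''[i]^{\oplus m}$ over $\C((s))$, for a single $i$ and some $m\ge1$. Then
$$\tau(\kappa_F)=(-1)^im\,\tau(\kappa_{E''})\ne0.$$
This contradicts the assumption that $\tau$ is holomorphic.
\end{proof}

\section{Proof of Theorem 1}

We return to the notation of Section 3. By Proposition \ref{list}, we have to exclude $r=1$ and $r=2$. Recall that the signature of an even unimodular lattice is divisible by $8$.

\subsection{What the lattice excludes}
If $r=1$, then $\Lambda_\C=\C\Omega\oplus\C\overline\Omega$, and
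$$\chi(z\Omega+\bar z\overline\Omega,\,z\Omega+\bar z\overline\Omega)=2|z|^2\chi(\Omega,\overline\Omega).$$
So $\Lambda$ is definite of rank $2$. This contradicts Lemma 3. \emph{From now on we assume that $r=2$.}

\begin{prop}\label{planes}
$W$ is the direct sum of two sub-Hodge structures of rank $2$ which are isotropic for $q$.
\end{prop}

\begin{proof}
The lattice $\Lambda$ is even unimodular of rank $4$. So it is the sum of two hyperbolic planes, and it contains an isotropic vector $v\ne0$.

By Proposition \ref{list}, the center of the even Clifford algebra of $q$ acts on $\Lambda_\C$ by scalars. It preserves $\Lambda_\Q$, so these scalars are rational. Hence the center is $\Q\times\Q$, and the discriminant of $q$ is a square. So $q$ is similar to the norm form of a quaternion algebra $D$ over $\Q$, and the even Clifford algebra is $D\times D$. It acts on $\Lambda_\Q$ through one factor.

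Let $\beta_1,\beta_2$ be a basis of $V$. The operator $c(\beta_1)c(\beta_2)$ and its complex conjugate are the raising and lowering operators on $\bigwedge^{\mathrm{even}}V$. So they generate the Lie algebra of traceless elements of $D_\C$. Both are skew for $\chi$, by Proposition \ref{skew}. Hence the adjoint of any $d\in D$ is its quaternionic conjugate, and
$$\chi(dv,dv)=\mathrm{Nrd}(d)\,\chi(v,v)=0.$$
If $D$ were a division algebra, we would have $\Lambda_\Q=Dv$, and $\chi$ would vanish. So $D$ is split and $q$ is hyperbolic.

Each of the two rulings of isotropic planes in $W_\C$ therefore has infinitely many rational members. The planes $V$ and $\overline V$ are complementary, so they lie in the same ruling. A plane in the other ruling meets each of them in a line. If it is rational, it is thus a sub-Hodge structure. Any two distinct such planes are complementary.
\end{proof}

\subsection{Splitting off an elliptic curve}

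\begin{prop}\label{split}
There are an elliptic curve $B'$, a finite subgroup $\Gamma\subset B'$ and a $1$-Calabi-Yau category $\cC$ with an action of $\Gamma$ preserving a Serre trace, such that
$$\cA\simeq(\cC\otimes\Perf B')^\Gamma.$$
Here $\Gamma$ acts diagonally, and it acts on $B'$ by translations.
\end{prop}

\begin{proof}
\emph{Step 1: A Heisenberg action.} Proposition \ref{planes} gives elliptic curves $B,B'$ and an isogeny $B\times B'\to A$ such that $q$ vanishes on $\mathrm H_1(B)$ and on $\mathrm H_1(B')$. Pull back $K$ and $\cL$ along this isogeny.

The line bundle $\cL$ is trivial along both axes. So it is determined by the integral bilinear form $b=c_1(\cL)$. Each of the four blocks of $b$ is a Hodge class. The two diagonal blocks are alternating, since $b(w,w)=-q(w)$. Tensoring $K$ by a line bundle on $B\times B'$ changes $b$ by the first Chern class of that line bundle, up to sign, and any integral alternating Hodge class arises in this way. We may therefore assume that only one off-diagonal block of $b$ is nonzero. This block is nondegenerate because $q$ is. It is thus given by an isogeny $\phi:B'\to\widehat B$ to the dual curve. Writing $\mathcal P$ for the Poincar\'e bundle, we get
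$$\cL_{(x,x'),(y,y')}=\mathcal P_{y,\phi(x')}.$$

Normalize the isomorphism \eqref{cocycle} at the origin. Its failure to be associative, for the biextension structure of $\mathcal P$, is an invertible function on $(B\times B')^3$. This function is constant and equals $1$ at the origin. There are no higher conditions, because $\HH^{<0}(\cA)=0$. So the extension of $B\times B'$ by the classifying stack of $\mathbb G_m$ defined by $\cL$ acts on $\cA$. In other words, $B$ and $B'$ both act, and their commutator is $\mathcal P_{y,\phi(x')}$.

\emph{Step 2: The fiber.} The Fourier-Mukai transform turns convolution on $B$ into the tensor product on $\widehat B$. So the action of $B$ makes $\cA$ a module over $\Perf\widehat B$. The transform turns tensoring with $\mathcal P_{-,\phi(x')}$ into translation by $\phi(x')$. So the action of $B'$ on $\cA$ covers its action on $\widehat B$ by translations.

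Thus $\Ind\cA$ is the category of sections over $\widehat B$ of a $B'$-equivariant quasi-coherent sheaf of categories (see [26] for this notion and its descent properties). Put $\Gamma=\ker\phi$. The quotient stack $[\widehat B/B']$ is the classifying stack of $\Gamma$. So the sheaf is induced from its fiber at the origin,
$$\cC=\cA\otimes_{\Perf\widehat B}\Perf\C,$$
with its action of $\Gamma$. This means that
$$\cA\otimes_{\Perf\widehat B}\Perf B'\simeq\cC\otimes\Perf B',\qquad\cA\simeq(\cC\otimes\Perf B')^\Gamma.$$

\emph{Step 3: Its Serre trace.} The category $\cC\otimes\Perf B'$ is the category of $\phi_*\cO_{B'}$-modules in $\cA$. So it is the equivariant category $\cA^{\widehat\Gamma}$, where $\widehat\Gamma\subset B$ is the kernel of the dual isogeny. In particular it is smooth and proper.

The group $\widehat\Gamma$ acts trivially on $\HH_*(\cA)$, since $B$ is connected. A Serre trace of $\cA$ is thus $\widehat\Gamma$-invariant, and its pairings remain perfect on invariants. Composing it with the forgetful functor $\phi_*$ gives a Serre trace $\tilde\tau$ on $\HH_{-2}(\cC\otimes\Perf B')$. It is $\Gamma$-invariant because $\phi_*\circ\gamma\simeq\phi_*$ for $\gamma\in\Gamma$.

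The category $\cC$ is proper because $\cC\otimes\Perf B'$ is. It is smooth because its diagonal is a summand of the pushforward along $B'\times B'$ of the diagonal of $\cC\otimes\Perf B'$. If $S$ is its Serre functor, then $S\otimes[1]\simeq[2]$ on $\cC\otimes\Perf B'$. Precomposing with $-\boxtimes\cO_0$ and taking cohomology over $B'$ gives $S\simeq[1]$. By Lemma 1 and \eqref{cy}, $\HH_k(\cC)=0$ for $|k|>1$. Hence
$$\HH_{-2}(\cC\otimes\Perf B')=\HH_{-1}(\cC)\otimes\HH_{-1}(B').$$
So $\tilde\tau$ is the product of a Serre trace of $B'$ and a functional $\tau$ on $\HH_{-1}(\cC)$. This $\tau$ is a $\Gamma$-invariant Serre trace.
\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem 1]
Let $\cC$, $\Gamma$ and $\tau$ be as in Proposition \ref{split}. A nonzero translation $\gamma$ has no fixed points, so $\HH_*(\Perf B',\gamma)=0$. Translations act trivially on $\HH_*(B')$. So \eqref{orb} gives
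$$\HH_*(\cA)=\HH_*(\cC)^\Gamma\otimes\HH_*(B').$$
The left side has dimensions $1,2,2,2,1$, and $\HH_*(B')$ has dimensions $1,2,1$. Hence $\cC\neq0$ and $\HH_0(\cC)^\Gamma=0$. By Proposition \ref{char}, $\HH_0(\cC)=0$.

We now check that $\tau$ is holomorphic. Define functors $i:\cC\to\cA$ and $j:\cA\to\cC$ by
$$i(E)=\phi_*(E\boxtimes\cO_0),\qquad j(F)=\pi_*\phi^*F,$$
where $\pi$ is the projection from $B'$ to a point. Then $j\circ i\simeq\bigoplus_{\gamma\in\Gamma}\gamma$. Let $E\in\cC_{\C(s)}$. Apply Proposition \ref{hol} to the object $i(E)$ and the functional $\tau\circ j_*$ on $\HH_{-1}(\cA)$. Since $\tau$ is $\Gamma$-invariant, we get
$$0=\tau(\kappa_{ji(E)})=\sum_{\gamma\in\Gamma}\tau(\kappa_{\gamma E})=|\Gamma|\,\tau(\kappa_E).$$

So $\tau$ is holomorphic, and Theorem 2 gives $\HH_0(\cC)\neq0$. This contradiction excludes $r=2$. By Proposition \ref{list}, $r=4$ and $\HH^*(\cA)=\bigwedge^*\HH^1(\cA)$.
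\end{proof}

\end{document}
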